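# On High-Order Invertible Transformations of Difference and Differential-Difference Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** All quad-graph equations and their differential-difference analogues that admit invertible transformations of order three or higher are classified. Transformations of order five or higher exist only for linear equations and, in each of the two classes, for one linearizable family. Order four adds only the transformations generated by a deformed Liouville equation. As a consequence, all equations with non-point invertible autotransformations are listed.

*Key words:* non-point transformation; autotransformation; Hietarinta equation; discrete Liouville equation

## 1 Introduction

We study invertible transformations between discrete equations

$$u_{1,1}=F(u,u_{1,0},u_{0,1}),\qquad F_uF_{u_{1,0}}F_{u_{0,1}}\ne0,\tag{1.1}$$

and between semi-discrete equations

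$$(u_1)_x=F(x,u,u_1,u_x),\qquad F_{u_x}\ne0.\tag{1.2}$$

Here $u_{m,n}=u(i+m,j+n)$ and $u_m=u(i+m,x)$. The dynamical variables are $u_{k,0}$, $u_{0,l}$ for (1.1), and $u_k$, $u^{(s)}=\partial_x^su$ for (1.2). A transformation $v=f[u]$ is a function of finitely many of them, and of $x$ in the second case. It is *invertible* if every dynamical variable can be expressed through finitely many shifts of $v$, together with $x$ and derivatives of $v$ in the second case. Transformations that differ by a shift are *equivalent*. Point transformations are $v=h(u)$ and $v=h(x,u)$, respectively.

Our setting is that of [7]. Functions are analytic, all reasoning is local near generic points, and the same branch of a function is used at all lattice sites. We allow complex values, and "$\ne0$" means "not identically zero". An equation is called *linear* if a point transformation makes it linear, possibly inhomogeneous.

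The basic non-point transformations go back to Yamilov [11]. Suppose that (1.1) can be written as $\varphi(u_{0,1},u_{1,1})=\psi(u,u_{1,0})$ with functionally independent $\varphi$, $\psi$. Then the formulas

$$v=\varphi(u,u_{1,0}),\quad v_{0,1}=\psi(u,u_{1,0})\quad\Longleftrightarrow\quad u=p(v,v_{0,1}),\quad u_{1,0}=q(v,v_{0,1})\tag{1.3}$$

relate it to the equation $p(v_{1,0},v_{1,1})=q(v,v_{0,1})$. In the same way,

$$v=\varphi(x,u,u_x),\quad v_1=\psi(x,u,u_x)\quad\Longleftrightarrow\quad u=p(x,v,v_1),\quad u_x=q(x,v,v_1)\tag{1.4}$$

relate $\varphi(x,u_1,(u_1)_x)=\psi(x,u,u_x)$ to $D_xp=q$, where $D_x$ is the total derivative. We call the passage from $u$ to $v$ a *forward step*, and the passage from $v$ to $u$ a *backward step*.

Startsev [7] showed that every invertible transformation is composed of such steps, shifts and point transformations. The number of steps is the *order* of the transformation. That theorem does not say which compositions exist, since the equation produced by one step usually admits no further step in the same direction.

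We answer this question. The answer involves the families

$$u_{1,1}(u+\beta)(\gamma u_{0,1}+1)=\kappa\,u_{0,1}(\gamma u+1)(u_{1,0}+\beta),\qquad \kappa\ne0,\quad\beta\gamma\ne1,\tag{1.5}$$

$$D_x\ln\frac{u_1}{u+\beta(x)}=\gamma(x)(u_1-u)+\theta(x),\tag{1.6}$$

and the equations

$$u\,u_{1,1}=c\,(u_{1,0}-1)(u_{0,1}-1),\qquad c\neq 0,\tag{1.7}$$

$$D_x\ln\frac{u_1}{u}=u_1+u+\theta(x).\tag{1.8}$$

For $\kappa=1$, (1.5) is the Hietarinta equation [2]. For $c=1$ and $\theta=0$, (1.7) and (1.8) are the discrete and semi-discrete Liouville equations [1, 3].

Our main result is the following, up to point transformations.

- An invertible transformation of order at least five relates two linear equations, two equations (1.5), or two equations (1.6).
- The only other transformations of order four relate the equations lying two steps before and two steps after (1.7) with $c\ne1$, or (1.8) with $\theta\ne0$.
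- Every transformation of order three between nonlinear equations passes through one of the five explicit families of Theorems 2 and 3.

Corollaries 2 and 3 then list all equations with non-point invertible autotransformations.

The first-order autotransformations of the Hietarinta equation were found in [7] and used in [9] to disprove its generic Darboux integrability. The action of one step on integrals and symmetries was studied in [8]. Invertible transformations of $u_{xy}=F$ were treated by Sokolov and Svinolupov [6]; see also [10]. Their equation $u_{xy}=(\alpha e^u)_x+(\beta e^{-u})_y+\gamma$ is a continuous counterpart of the Hietarinta equation, as noted in [7]. We know of no earlier classification of the above kind for (1.1) or (1.2).

Our approach was suggested by the Mayrhofer–Reidemeister classification of planar 4-webs whose 3-subwebs are all hexagonal (see [4]). The functions $u$, $u_{1,0}$, $v$, $v_{0,1}$ in (1.3) form such a web when the step can be continued in both directions. The proofs below are direct and do not use that classification.

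Sections 2 and 3 treat the two classes of equations. In Section 4 we linearize (1.5) and (1.6) and give examples.

## 2 High-order transformations of discrete equations

Let $T_i$, $T_j$ be the shift operators by virtue of (1.1). We use the following known result.

**Proposition 1** ([7, Section 2]). *An invertible transformation between two equations (1.1) is equivalent to $v=f(u,u_{1,0},\dots,u_{m,0})$ or to $v=f(u,u_{0,1},\dots,u_{0,m})$. If a transformation of the first form is not equivalent to a point one, then the equation admits a forward step $w=\varphi(u,u_{1,0})$, and the transformation is equivalent to this step followed by an invertible transformation $v=h(w,\dots,w_{m-1,0})$. The symmetric statement holds for the second form and the backward step.*

We choose $f$ to depend on its first and last arguments, and call $m$ the order.

The relation $\psi_{u_{1,0}}/\psi_u=F_{u_{1,0}}/F_u$ determines the pair $(\varphi,\psi)$ up to the change $(h(\varphi),h(\psi))$. So the forward step, if it exists, is unique up to a point transformation. The same is true of the backward step, which is the forward step with $i$ and $j$ interchanged.

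**Definition 1.** The *sequence* of an equation $E$ is $\dots,E^{-1},E^0=E,E^1,\dots$, where $E^{n+1}$ is obtained from $E^n$ by the forward step. It is continued as far as possible in both directions, and its members are considered up to point transformations. Its *length* is the number of steps in it. A member is *inner* if it admits both steps.

**Corollary 1.** *Up to shifts and point transformations, the invertible transformations of $E$ of order $m$ are the compositions of steps leading to $E^m$ and to $E^{-m}$.*

*Proof.* By Proposition 1 and induction, $f(u,\dots,u_{m,0})=T_i^rT_j^s(g)$, where $g$ is composed of $n\le m$ forward steps and a point transformation. Such a function $g(u,\dots,u_{n,0})$ depends on both $u$ and $u_{n,0}$. For large $N$, the function $T_i^{N+r}T_j^s(g)$ contains no $u_{k,0}$ with $k>N+r+n$, so $m\le r+n$. Applying $T_i^{-N}$ gives $r\le0$ in the same way. Hence $m=n$. This comparison also shows that equivalent transformations have the same order. ∎

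It therefore suffices to classify long sequences.

**Definition 2.** Equation (1.1) is *separable* if it can be written as

$$A(u)+B(u_{1,0})+C(u_{0,1})+D(u_{1,1})=0.\tag{2.1}$$

The derivatives $A',B',C',D'$ are nonzero, and $F$ determines them up to a common constant factor. Below, $f\sim g$ means that $f/g$ is a nonzero constant. If $A'\sim B'\sim C'\sim D'$, then (2.1) is linear.

Take $\varphi=C(u)+D(u_{1,0})$ and $\psi=-A(u)-B(u_{1,0})$. Their Jacobian shows that (2.1) has no forward step exactly when

$$A'/C'=B'/D'=\mathrm{const}.\tag{2.2}$$

Symmetrically, it has no backward step exactly when

$$A'/B'=C'/D'=\mathrm{const}.\tag{2.3}$$

**Lemma 1.** *Every inner equation is separable.*

*Proof.* The two steps give $F_{u_{1,0}}=P(u,u_{1,0})F_u$ and $F_{u_{0,1}}=Q(u,u_{0,1})F_u$. The compatibility condition is $P_u/P=Q_u/Q$, so both sides depend on $u$ only. Thus $P=B'(u_{1,0})/A'(u)$ and $Q=C'(u_{0,1})/A'(u)$ for suitable $A,B,C$. Hence $F$ is a function of $A(u)+B(u_{1,0})+C(u_{0,1})$. ∎

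**Lemma 2.** *Let (2.1) admit the forward step. The resulting equation is separable if and only if there are constants $k,l$ such that*

$$e^{lC}A'\sim e^{-lD}B'\sim e^{-kA}C'\sim e^{kB}D',\tag{2.4}$$

*where all functions have the same argument.*

*Proof.* The backward step of the new equation is unique up to a point transformation. So that equation is separable if and only if, for some nonconstant $S$, both $S(p)$ and $S(q)$ are sums of a function of $v$ and a function of $v_{0,1}$. This means that $\partial_v\partial_{v_{0,1}}$ annihilates $S(u)$ and $S(u_{1,0})$.

Use the coordinates $X=C(u)$, $Y=D(u_{1,0})$, and put

$$\rho=\frac{A'(u)}{C'(u)},\qquad \sigma=\frac{B'(u_{1,0})}{D'(u_{1,0})},\qquad s=\frac{S'(u)}{C'(u)},\qquad t=\frac{S'(u_{1,0})}{D'(u_{1,0})}.$$

Then $dv=dX+dY$ and $dv_{0,1}=-\rho\,dX-\sigma\,dY$, whence

$$\partial_v=\frac{\sigma\partial_X-\rho\,\partial_Y}{\sigma-\rho},\qquad \partial_{v_{0,1}}=\frac{\partial_X-\partial_Y}{\sigma-\rho}.$$

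The conditions say that $\partial_v$ annihilates $s/(\sigma-\rho)$ and $t/(\sigma-\rho)$, that is,

$$\frac{(\ln s)_X}{\rho}=-\frac{(\ln t)_Y}{\sigma}=-\frac{(\ln\rho)_X+(\ln\sigma)_Y}{\sigma-\rho}.$$

The first expression depends on $X$ only and the second on $Y$ only, so all three equal a constant $-k$. The third then gives $(\ln\rho)_X+k\rho=k\sigma-(\ln\sigma)_Y$, and both sides equal a constant $-l$. Since $\rho\,dX=dA$ and $\sigma\,dY=dB$, integration yields

$$S'\sim e^{-kA}C'\sim e^{kB}D',\qquad A'/C'\sim e^{-kA-lC},\qquad B'/D'\sim e^{kB+lD}.\tag{2.5}$$

This is (2.4), with $S'$ proportional to each of its four terms. Every implication is reversible. ∎

Next we describe two classes that are closed under both steps. The first consists of the linear equations

$$u_{1,1}+au_{1,0}+bu_{0,1}+cu=d,\qquad abc\ne0.\tag{2.6}$$

They admit no steps if $c=ab$, and both steps otherwise. The forward step $v=u_{1,0}+bu$ only replaces $d$ by $(1+b)d$, and the backward step replaces it by $(1+a)d$.

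The second class is (1.5). Scaling $u$ changes $(\beta,\gamma)$ into $(\beta/s,s\gamma)$ and so preserves $r=1-\beta\gamma$.

**Proposition 2.** *Equation (1.5) admits the forward step if and only if $\beta\ne0$, and the backward step if and only if $\gamma\ne0$. These steps lead to equations (1.5) with the same $\kappa$, and with $r$ replaced by $r/\kappa$ and $r\kappa$, respectively.*

*Proof.* In the logarithmic form of (1.5) we have

$$A'=\frac{r}{(u+\beta)(\gamma u+1)},\qquad B'=-\frac1{u+\beta},\qquad C'=-\frac1{u(\gamma u+1)},\qquad D'=\frac1u.$$

The first claim follows from (2.2) and (2.3). For $\beta\neq0$ the forward step is

$$v=\frac{u_{1,0}(\gamma u+1)}{\kappa u}-1,\qquad v_{0,1}=\frac{(\gamma u+1)(u_{1,0}+\beta)}{u+\beta}-1.$$

With $\tilde\beta=1-r/\kappa$, these formulas give

$$\frac{u+\beta}{u}=\frac{\kappa(v+\tilde\beta)}{v_{0,1}},\qquad \frac{u_{1,0}+\beta}{u_{1,0}}=\frac{(v_{0,1}+1)(v+\tilde\beta)}{(v+1)v_{0,1}}.$$

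Hence $v$ satisfies (1.5) with $(\beta,\gamma)$ replaced by $(\tilde\beta,1)$. An equation with $\gamma\ne0$ can be scaled to $\gamma=1$. It is then the successor of the equation with parameters $(1,1-r\kappa)$. ∎

**Theorem 1.** *Let the sequence of an equation (1.1) have length at least four. Then one of the following holds:*

1. *all its members are linear;*
2. *all its members have the form (1.5) with the same $\kappa$;*
3. *it has exactly five members, and the middle one is (1.7) with $c\ne1$.*

*Every equation (1.7) with $c\ne1$ generates a sequence of the third kind. The end members of that sequence are not separable, so it is of neither of the first two kinds.*

*Proof.* The sequence contains three consecutive inner members, which are separable by Lemma 1. Write the middle one as (2.1). Lemma 2 gives (2.4). The same lemma with $i$ and $j$ interchanged gives

$$e^{\bar lB}A'\sim e^{-\bar kA}B'\sim e^{-\bar lD}C'\sim e^{\bar kC}D'\tag{2.7}$$

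for some constants $\bar k,\bar l$. Suppose that the equation is nonlinear, so that $(k,l)\ne(0,0)$. From (2.4) and (2.7),

$$\frac{B'}{C'}\sim e^{lD-kA}\sim e^{\bar kA-\bar lD},\qquad \frac{A'}{D'}\sim e^{kB-lC}\sim e^{\bar kC-\bar lB},\qquad \frac{B'}{A'}\sim e^{l(C+D)}\sim e^{\bar kA+\bar lB}.$$

Comparing the exponents, we obtain

$$(k+\bar k)A'=(l+\bar l)D',\qquad (k+\bar l)B'=(l+\bar k)C',\qquad l(C'+D')=\bar kA'+\bar lB'.\tag{2.8}$$

*Case 1: $A'\not\sim D'$ and $B'\not\sim C'$.* The first two relations in (2.8) force $k=l=-\bar k=-\bar l$. Multiplying (2.1) by $k$, we may take $k=1$. The third relation becomes $A'+B'+C'+D'=0$.

Conditions (2.4) and (2.7) give $(e^{-B})'\sim(e^D)'$ and $(e^C)'\sim(e^{-D})'$. Taking $e^D$ as the new variable $u$, we find

$$e^{-B}\sim u+\beta,\qquad e^C\sim\frac{\gamma u+1}{u},\qquad e^A\sim e^{-B-C-D}\sim\frac{u+\beta}{\gamma u+1}.$$

Here $\beta\gamma\ne1$ because $A'\ne0$. The equation is (1.5), and Proposition 2 applies.

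*Case 2: $A'\sim D'$ or $B'\sim C'$.* By the formulas preceding (2.8), $B'\sim C'$ is equivalent to $lD'=kA'$, and $A'\sim D'$ is equivalent to $lC'=kB'$. So each proportionality implies the other, both equalities hold, and $kl\ne0$.

Since the equation is nonlinear, $A'\not\sim B'$. The third relation in (2.8) therefore gives $\bar k=\bar l=k$. The first becomes $2kl=k(k+l)$, so $l=k$. Normalize $k=1$. Then $D'=A'$ and $C'=B'$, and (2.4) reads $(e^A)'\sim(e^{-B})'$.

Thus $e^{-B}$ is an affine function of $e^A$, and is not proportional to it. We can choose $u$ so that $e^A\sim u$ and $e^{-B}\sim u-1$. This gives (1.7).

It remains to find the sequence of (1.7). Its forward step $v=u_{1,0}/(u-1)$, $v_{0,1}=c(u_{1,0}-1)/u$ gives

$$\frac{u-1}{u}=\frac{v_{0,1}+c}{c(v+1)},\qquad \frac{u_{1,0}-1}{u_{1,0}}=\frac{v_{0,1}(v+1)}{v(v_{0,1}+c)}.$$

So $E^1$ is

$$v(v_{0,1}+c)(v_{1,1}+c)=c\,v_{0,1}(v+1)(v_{1,0}+1).\tag{2.9}$$

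For this equation $e^A=v/(v+1)$, $e^B=1/(v+1)$, $e^C=(v+c)/(cv)$ and $e^D=v+c$. Hence

$$c\,\frac{A'}{C'}=\frac{B'}{D'}=-\frac{v+c}{v+1}.$$

By (2.2), $E^2$ exists exactly when $c\ne1$. In that case the last condition in (2.5) forces $k=l=1$. The preceding condition then fails, because $e^{-A-C}\sim(v+1)/(v+c)$. So $E^2$ is not separable, and it is the last member by Lemma 1. Equation (1.7) is symmetric in $i$ and $j$, so the same holds in the backward direction. ∎

**Corollary 2.** *Equation (1.1) has a non-point invertible autotransformation if and only if a point transformation reduces it either to (2.6) with $c\ne ab$, or to (1.5) with $\kappa$ a primitive $N$-th root of unity, $N\ge1$, and $(1-\beta\gamma)^N\ne1$. In the second case the orders of the autotransformations are exactly the multiples of $N$.*

*Proof.* An autotransformation of order $m>0$ exists exactly when $E^m$ is point equivalent to $E$. The sequence is then infinite in both directions, so $E$ is (2.6) or (1.5) by Theorem 1.

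Consider (2.6) with $c\ne ab$. If $1+a+b+c\ne0$, a translation removes $d$. Otherwise $(1+a)(1+b)=ab-c\ne0$, and a scaling turns $(1+b)d$ into $d$. In both cases $E^1$ is point equivalent to $E$.

By Proposition 2, the sequence of (1.5) is infinite in both directions exactly when $r\kappa^n\ne1$ for all $n\in\mathbb Z$. Scale all its members to $\beta=1$. A point transformation $h$ between two of them multiplies $dD$ and $dB$ by the same constant $t$:

$$\frac{h'}{h}=\frac tu,\qquad \frac{h'}{h+1}=\frac t{u+1}.$$

This forces $h=u$. Thus $E^m$ is point equivalent to $E$ exactly when $\kappa^m=1$. ∎

In particular, the Hietarinta equation is the only nonlinear equation (1.1) with an invertible autotransformation of first order.

To describe order three, put $e_\lambda(t)=(e^{\lambda t}-1)/\lambda$ and $e_0(t)=t$.

**Theorem 2.** *A nonlinear equation (1.1) and its successor are both inner if and only if a point transformation reduces the equation to one of the forms*

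$$\frac{e_\mu(u_{1,1}+b)}{e_\lambda(u_{0,1})}=c\left(\frac{e_{-\mu}(u_{1,0}+b)}{e_{-\lambda}(u)}\right)^{\nu},\tag{2.10}$$

$$\mu u_{1,1}-u_{0,1}=ae^{u}+be^{\mu u_{1,0}}+c,\tag{2.11}$$

$$\mu u_{1,0}-u=ae^{u_{0,1}}+be^{\mu u_{1,1}}+c.\tag{2.12}$$

*In (2.10), $c\nu\ne0$, $(\lambda,\mu)\ne(0,0)$, $(c,\nu)\ne(1,1)$ and $e_\mu(u+b)\not\equiv e_\lambda(u)$. In (2.11) and (2.12), $ab\mu\ne0$ and $(\mu,a+b)\ne(1,0)$. The third-order invertible transformations of nonlinear equations are exactly those between $E^{-1}$ and $E^2$ for these equations $E$.*

*Proof.* The equation must be separable and satisfy (2.4) with $(k,l)\ne(0,0)$. Take $S$ as the new variable $u$. Then all four terms of (2.4) are nonzero constants.

Let $kl\ne0$. Then $(e^{kA})'\sim(e^{-lC})'$, so $e^{kA}=a_1e^{-lC}+a_0$ with $a_1\ne0$. Since $C'\sim e^{kA}$, we get $(e^{lC})'\sim a_1+a_0e^{lC}$. After a translation of $u$, this gives $e^{lC}\sim e_\lambda(u)$ and $e^{-kA}\sim1/C'\sim e_{-\lambda}(u)$. In the same way, $e^{-lD}\sim e_\mu(u+b)$ and $e^{kB}\sim e_{-\mu}(u+b)$. We obtain (2.10) with $\nu=l/k$.

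For this equation,

$$\frac{A'}{C'}=-\nu e^{-\lambda u},\qquad \frac{B'}{D'}=-\nu e^{-\mu(u+b)},\qquad \frac{A'}{B'}=-\frac{e_\mu(u+b)}{e_\lambda(u)},\qquad \frac{C'}{D'}=-\frac{e_{-\mu}(u+b)}{e_{-\lambda}(u)}.$$

So (2.2) means $\lambda=\mu=0$, and (2.3) means $e_\mu(u+b)\equiv e_\lambda(u)$.

The forward step is $v=e_\mu(u_{1,0}+b)/e_\lambda(u)$, $v_{0,1}=cW^\nu$, where $W=e_{-\mu}(u_{1,0}+b)/e_{-\lambda}(u)$. Inverting it, we find

$$du=\frac{dW}{W(\lambda-\mu W)}-\frac{dv}{v(\lambda-\mu v)},\qquad du_{1,0}=\frac{dW}{\lambda-\mu W}-\frac{dv}{\lambda-\mu v}.$$

The successor therefore has $A'/B'=-v$ and $C'/D'=-(v/c)^{1/\nu}$. Condition (2.2) for it requires these ratios to coincide, that is, $c=\nu=1$. In that case (2.2) does hold, with the constant $-1$.

Let $k=0$. Then $C'$ and $D'$ are constant, and we scale $u$ so that $lC'=-1$, $lD'=\mu$. Now $A'\sim e^u$ and $B'\sim e^{\mu u}$, which gives (2.11). Condition (2.2) never holds, and (2.3) means $\mu=1$, $a=-b$. The step $v=\mu u_{1,0}-u$ has the inverse $u=\ln(v_{0,1}-c)-\ln(a+be^v)$. So $B'/D'$ is nonconstant for the successor, which is therefore inner.

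The reflection $j\to-j$ takes forward steps to forward steps, up to a shift, and replaces $(k,l)$ by $(-l,-k)$. It reduces the case $l=0$ to the previous one and gives (2.12). ∎

## 3 High-order transformations of differential-difference equations

In this section Greek coefficients are functions of $x$. Both steps are again unique up to point transformations, because $\psi_u/\psi_{u_x}=F_u/F_{u_x}$ and $p_u/p_{u_1}=-F_{u_x}$. So Definition 1 applies unchanged.

The next statement is from [7, Section 3]. Its proof is omitted there, so we supply one along the lines of the discrete argument of that paper.

**Proposition 3.** *Up to shifts and point transformations, an invertible transformation between two equations (1.2) is either a composition $v=f(x,u,u^{(1)},\dots,u^{(m)})$ of $m$ forward steps, or a composition $v=f(x,u,u_1,\dots,u_m)$ of $m$ backward steps.*

*Proof.* The functions $v_k$, $v^{(s)}$ are independent. Indeed, a relation between them, together with its shifts or derivatives, would express all $u_k$ or all $u^{(s)}$ through finitely many functions. So the inverse is an invertible transformation too.

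If $f$ involves derivatives of $u$, then each $v^{(s)}$, $s\geq1$, involves a higher derivative than all $v_k$ and all $v^{(t)}$ with $t<s$. The expression for $u$ then contains no derivatives of $v$. Passing to the inverse if necessary, we may assume that $v=f(x,u,\dots,u_m)$ with $f_uf_{u_m}\ne0$ and $m\ge1$.

The expressions for $u,\dots,u_m$ contain no $v_k$ with $k\ne0$, since an extreme such shift would bring an uncancelled $u_l$ with $l<0$ or $l>m$. Let $v^{(d)}$ be the highest derivative they contain. None of $v,\dots,v^{(d)}$ involves derivatives of $u$, since otherwise $v^{(d)}$ would bring an uncancelled one. Hence the vector field

$$X=\sum_{l=0}^m\frac{\partial (D_xu_l)}{\partial u_x}\,\partial_{u_l}=\partial_u+F_{u_x}\partial_{u_1}+\cdots$$

annihilates $v,\dots,v^{(d-1)}$, and $m$ of these functions are independent. They determine $X$, so $F_{u_x}$ does not depend on $u_x$.

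A first integral $w=p(x,u,u_1)$ of $\partial_u+F_{u_x}\partial_{u_1}$ then satisfies $D_xp=q(x,u,u_1)$. The functions $w,\dots,w_{m-1}$ are independent first integrals of $X$, so $v=h(x,w,\dots,w_{m-1})$. If $q$ were a function of $x$ and $p$, then all $v^{(s)}$, and hence $u,\dots,u_m$, would be functions of $x,w,\dots,w_{m-1}$. This is impossible. Thus $w=p$ is a backward step, and induction on $m$ completes the proof. ∎

**Definition 3.** Equation (1.2) is *separable* if it can be written as

$$b(x,u_1)(u_1)_x+d(x,u_1)=a(x,u)u_x+c(x,u),\qquad ab\ne0.\tag{3.1}$$

The pair $(a,b)$ is determined up to a common factor depending on $x$. The forward step of (3.1) is

$$v=bu_x+d,\qquad v_1=Rv+Q,\qquad R=a/b,\qquad Q=c-ad/b,\tag{3.2}$$

with all coefficients taken at $(x,u)$. It exists unless $R_u=Q_u=0$.

For the backward step, $p=\int b\,du_1-\int a\,du$ and $q=p_x+c(x,u)-d(x,u_1)$. Each is a sum of a function of $(x,u)$ and a function of $(x,u_1)$. This step exists unless the two expressions

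$$\frac{c_u-a_x}{a},\qquad \frac{d_u-b_x}{b}\tag{3.3}$$

equal the same function of $x$.

**Lemma 3.** *Every inner equation (1.2) is separable.*

*Proof.* The backward step gives $F=G(x,u,u_1)u_x+H(x,u,u_1)$. The forward step shows that $F_u/F_{u_x}$ does not depend on $u_1$, and hence neither do $G_u/G$ and $H_u/G$. Therefore $G=a(x,u)/b(x,u_1)$ and $(bH)_{uu_1}=0$. ∎

**Lemma 4.** *Let (3.1) admit the forward step (3.2), and let the resulting equation be separable. Then one of the following holds, where $f,g$ are functions of $x$ and $S$.*

*(a) $R=\rho(x)$, and $S=Q$ satisfies $D_xS=fv+g$ with $f_{SS}=0$, $\rho g_{SS}=f_S$.*

*(b) $R_u\ne0$, $Q=\xi-\eta R$, and $S=\ln R$ satisfies $D_xS=f\cdot(v-\eta)+g$ with $f_{SS}=f_S$, $g_{SS}=0$.*

*The resulting equation is linear, or is point equivalent to one of the equations*

$$D_x(u_1-\rho u)=u_1^2-\rho^2u^2+\lambda u_1+\mu u+\nu,\qquad\rho\ne0,\tag{3.4}$$

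$$D_x\ln\frac{u_1}{u+\delta}=\varepsilon\ln\frac{u_1}{u+\delta}+\lambda u_1+\mu(u+\delta)+\nu,\qquad\delta\in\{0,1\}.\tag{3.5}$$

*Proof.* By uniqueness of the backward step of the new equation, there is a function $S(x,u)$ with $S_u\ne0$ such that

$$S=M(x,v_1)-L(x,v),\qquad \partial_v\partial_{v_1}(D_xS)=0.$$

Both properties survive the change $S\to s_1(x)S+s_0(x)$.

Differentiate the first identity twice with respect to $u_x$. With primes denoting derivatives in the second argument, we get $aM'=bL'$ and $a^2M''=b^2L''$. Hence $(1/M')'=(1/L')'$. Since $v$ and $v_1$ are independent, both sides equal a function of $x$. According to whether this function vanishes, we can normalize $S$ to

$$S=v_1-\rho v\qquad\text{or}\qquad S=\ln\frac{v_1-\xi}{v-\eta}.$$

Comparison with (3.2) gives the stated forms of $R$ and $Q$. Since $u_x=(v-d)/b$, the function $D_xS$ is affine in $v$ at fixed $x$ and $S$.

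In the first case,

$$\partial_v\partial_{v_1}(fv+g)=f_S-\rho(f_{SS}v+g_{SS})=0,$$

which is (a). Then $f=2\varepsilon\rho S+f_0$ and $g=\varepsilon S^2+g_1S+g_0$. So $D_xS$ equals $\varepsilon(v_1^2-\rho^2v^2)$ plus an affine function of $v,v_1$. The equation is linear if $\varepsilon=0$, and scales to (3.4) otherwise.

In the second case,

$$(v-\eta)(v_1-\xi)\,\partial_v\partial_{v_1}(D_xS)=(f_S-f_{SS})(v-\eta)-g_{SS}=0,$$

which is (b). Then $D_xS=\varepsilon S+\lambda(v_1-\xi)+\mu(v-\eta)+\nu$. An affine change of $v$ makes $\xi=0$, $\eta=-\delta$ and gives (3.5). ∎

**Theorem 3.** *A nonlinear equation (1.2) and its predecessor are both inner if and only if the equation is point equivalent to*

- *equation (3.4) with $(\rho,\lambda+\mu)\ne(1,0)$, or*
- *equation (3.5) with $(\lambda,\mu)\ne(0,0)$, $(\delta,\lambda+\mu)\ne(0,0)$ and $(\varepsilon,\nu,\lambda\mu_x-\mu\lambda_x)\ne(0,0,0)$.*

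*The third-order invertible transformations of nonlinear equations are exactly those between $E^{-2}$ and $E^1$ for these equations $E$.*

*Proof.* By Lemmas 3 and 4, it remains to decide when (3.4) and (3.5) admit one forward and two backward steps.

For (3.4), take $v=u_x-u^2-\lambda u$. Then

$$R=\rho,\qquad Q=\rho(1-\rho)u^2+(\rho\lambda+\mu+\rho_x)u+\nu.\tag{3.6}$$

For (3.5), take $v=u_x/u-\varepsilon\ln u-\lambda u$. Then

$$R=\frac{u}{u+\delta},\qquad Q=R\,(\varepsilon\ln u+\lambda u)-\varepsilon\ln(u+\delta)+\mu(u+\delta)+\nu.\tag{3.7}$$

So the forward step fails exactly when $(\rho,\lambda+\mu)=(1,0)$ or $(\delta,\lambda+\mu)=(0,0)$, respectively.

The backward step $w=u_1-\rho u$ of (3.4) always exists, because $w_x=fu+g$ with $f=2\rho w+\rho\lambda+\mu$ and $g=w^2+\lambda w+\nu$. The equation for $w$ is (3.1) with

$$b=1/f,\qquad d=-g/f,\qquad a=\rho b,\qquad c=w+\rho d.$$

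The two expressions (3.3) differ by $(f-\rho_x)/\rho\ne0$, so the second backward step exists.

For (3.5), put $w=\ln(u_1/(u+\delta))$. Then $w_x=f\cdot(u+\delta)+g$ with $f=\lambda e^w+\mu$ and $g=\varepsilon w+\nu$. The step exists exactly when $f\ne0$. It leads to (3.1) with

$$b=1/f,\qquad d=-g/f-\delta,\qquad a=e^w/f,\qquad c=-e^wg/f.$$

The expressions (3.3) differ by $-g$, and both equal $f_x/f$ if $g=0$. So the second backward step fails exactly when $\varepsilon=\nu=\lambda\mu_x-\mu\lambda_x=0$. ∎

Linear equations are closed under both steps, because their steps are linear substitutions. For (1.6), the scaling $u\to s(x)u$ preserves $\theta$ and $r=\beta\gamma$.

**Proposition 4.** *Equation (1.6) admits the forward step if and only if $\beta\ne0$, and the backward step if and only if $\gamma\ne0$. These steps lead to equations (1.6) with the same $\theta$, and with $r$ replaced by $r-\theta$ and $r+\theta$, respectively.*

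*Proof.* After a scaling, (1.6) is (3.5) with $\varepsilon=0$ and $\lambda=-\mu=\gamma$. So the first claim was established in the preceding proof.

For $\beta=1$ the forward step is $v=u_x/u-\gamma u-\theta$, $v_1=u_x/(u+1)-\gamma u$. It gives

$$\frac{u}{u+1}=\frac{v_1}{v+\theta-\gamma},\qquad D_x\ln\frac u{u+1}=v-v_1+\theta.$$

Thus $v$ satisfies (1.6) with $(\beta,\gamma)$ replaced by $(\theta-r,-1)$. An equation with $\gamma\ne0$ can be scaled to $\gamma=-1$. It is then the successor of the equation with parameters $(1,r+\theta)$. ∎

**Theorem 4.** *Let the sequence of an equation (1.2) have length at least four. Then one of the following holds:*

1. *all its members are linear;*
2. *all its members have the form (1.6) with the same $\theta$;*
3. *it has exactly five members, and the middle one is (1.8) with $\theta\ne0$.*

*Every equation (1.8) with $\theta\ne0$ generates a sequence of the third kind, and that sequence is of neither of the first two kinds.*

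*Proof.* Take three consecutive inner members, and suppose that the middle one is nonlinear. Lemma 4, applied to its predecessor, shows that it is (3.4) or (3.5). We now apply Lemma 4 to the middle equation itself.

*Equation (3.4).* By (3.6), only case (a) is possible, and $S=Q$ is a polynomial in $u$ of degree one or two. We have $f=S_u$ and $g=S_u(u^2+\lambda u)+S_x$. Since $f$ is affine in $S$ and has lower degree, $f_S=0$ and $S$ has degree one. Then $g$ is quadratic in $S$, contrary to $\rho g_{SS}=f_S$. So the successor of (3.4) is never separable.

*Equation (3.5) with $\delta=1$.* By (3.7), only case (b) is possible, so $(u+1)Q$ is affine in $u$. Its second derivative is

$$2(\lambda+\mu)+\frac{\varepsilon}{u(u+1)}.$$

Hence $\varepsilon=0$ and $\mu=-\lambda$. The equation is (1.6), and Proposition 4 applies.

*Equation (3.5) with $\delta=0$.* Here case (a) holds with $\rho=1$ and $S=(\lambda+\mu)u+\nu$. From $u_x=u(v+\varepsilon\ln u+\lambda u)$ we find

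$$f_S=1,\qquad g_{SS}=\frac{2\lambda+\varepsilon/u}{\lambda+\mu}.$$

Hence $\varepsilon=0$ and $\lambda=\mu\ne0$. Taking $\lambda u$ as the new variable gives (1.8).

It remains to find the sequence of (1.8). By Theorem 3 and its proof, two backward steps exist exactly when $\theta\ne0$. The forward step $v=(u_x/u-u)/2$ gives the equation $E^1$:

$$(v_1-v)_x=(v_1-\theta/2)^2-v^2+\theta_x/2.\tag{3.8}$$

This is (3.4) with $\rho=1$ and $\lambda+\mu=-\theta$. So for $\theta\ne0$ the equation $E^2$ exists. It is not separable, and is therefore the last member. In particular, the sequence is of neither of the first two kinds.

If $E^{-3}$ existed, then $E^{-1}$ would also be the middle of three inner members, and hence of the form (1.8) with nonzero $\theta$. Its second successor $E^1$ would then be non-separable, contrary to (3.8). ∎

**Corollary 3.** *Equation (1.2) has a non-point invertible autotransformation if and only if it is point equivalent to one of the equations*

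$$(u_1)_x=\rho u_x+\mu(x)u,\qquad \rho=\mathrm{const}\ne0,\quad\mu\ne0,$$

$$\frac{(u_1)_x}{u_1}-\frac{u_x}{u+1}=\gamma(x)(u_1-u),\qquad\gamma\ne0.$$

*They have the first-order autotransformations $v=u_x/\mu$ and $v=u-u_x/(\gamma u)$, respectively.*

*Proof.* As in Corollary 2, the sequence must be periodic. So the equation is linear or has the form (1.6).

A scaling brings a linear equation to the form $(u_1)_x=\rho u_x+\mu u+\nu$. The forward step requires $\mu\ne0$, and then a translation of $u$ by a function of $x$ removes $\nu$. The step $v=u_x/\mu$, $u=v_1-\rho v$ replaces $\mu$ by $\mu+\rho_x$. A point transformation between two equations of this form is affine in $u$ with constant slope, so it preserves $\rho$ and $\mu$. Periodicity is therefore equivalent to $\rho_x=0$.

For (1.6), scale all members to $\beta=1$. A point transformation $h$ between two of them satisfies $h_u/h=t(x)/u$ and $h_u/(h+1)=t(x)/(u+1)$, so $h=u$. By Proposition 4, periodicity is equivalent to $\theta=0$, $r\ne0$. ∎

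## 4 Examples: Hietarinta equation analogues and sequences of length three

### 4.1 Discrete equations

The Hietarinta equation is linearizable [5], and this extends to the whole family (1.5). For $\beta\ne0$, put

$$u=\frac{\beta z}{z_{0,1}-z},\qquad\text{where}\qquad \kappa^j(z_{1,1}-z_{1,0})=z_{0,1}-(1-\beta\gamma)z.$$

Then $U=(u+\beta)/u$ equals $z_{0,1}/z$, and $V=u_{1,0}(\gamma u+1)/u$ equals $\kappa^jz_{1,0}/z$. Hence $UV_{0,1}=\kappa U_{1,0}V$, which is (1.5). If $\beta=0$ and $\gamma\ne0$, one backward step leads to the case just treated. If $\beta=\gamma=0$, the equation is linear in $\ln u$.

The family (1.5) contains sequences of every finite length. Let $\kappa$ be a primitive $N$-th root of unity, and let $E^0$ have $(\beta,\gamma)=(1,0)$. By Proposition 2, $E^0$ is the first member, and $E^n$ has $(\beta,\gamma)=(1-\kappa^{-n},1)$ for $1\le n\le N$. So the length is exactly $N$.

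The function $(u_{0,1}/(u+1))^N$ is invariant under $T_i$ on $E^0$, and $V^N$ is invariant under $T_j$ on $E^N$. The invertible transformations carry both integrals to every member (cf. [8]). All $N+1$ equations are therefore Darboux integrable.

As another application, consider the equation

$$(u_{1,1}-1)(u_{0,1}+1)=(u_{1,0}+1)(u-1),\tag{4.1}$$

for which one invertible transformation was given in [7]. It is inner, with $D=-A=\ln(u-1)$ and $C=-B=\ln(u+1)$. The last two conditions in (2.5) require $k=l=-1$ and $k=l=1$, respectively. So $E^1$ is not separable and ends the sequence.

The backward step $v=(u_{0,1}-1)/(u+1)$ from [7] gives an equation that can be written as

$$\frac{(v_{1,0}+1)(v_{1,1}+1)}{v_{1,1}}=\frac{(v+1)(v_{0,1}+1)}{v}.$$

It admits the further backward step $w=(v+1)(v_{0,1}+1)/v_{0,1}$. It has $D'=-A'$, whereas (1.7) has $D'=A'$. By Theorem 1, the length of the sequence is three. Thus (4.1) has exactly three non-point invertible transformations, up to shifts and point transformations.

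### 4.2 Differential-difference equations

To linearize (1.6) with $\beta=1$, put

$$u=\frac{z}{z_1-z},\qquad\text{where}\qquad (z_1-z)_x+i\,\theta\,(z_1-z)+\gamma z=0$$

and $i$ is the lattice variable. Then

$$\frac{u_x}{u}=\frac{z_x}{z}+i\theta+\gamma u,\qquad \frac{u_x}{u+1}=\frac{(z_1)_x}{z_1}+i\theta+\gamma u.$$

Shifting the first formula and subtracting the second gives (1.6). The case $\beta=0$ is handled as in the discrete case. By Theorems 1 and 4, every equation (1.1) or (1.2) with an invertible transformation of order at least five is therefore linearizable.

Finally, the dressing chain $(u_1+u)_x=u_1^2-u^2+\nu$ is (3.4) with $\rho=-1$. By Theorem 3 its sequence has length at least three, and its successor is not separable. By Theorem 4, a greater length would make it point equivalent to (3.8). This is impossible, because point transformations preserve $R=a/b$, which equals $-1$ for the dressing chain and $1$ for (3.8). So the length is exactly three.
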